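\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\htop}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\title{Sharp Scott inequalities for trinomial $h^*$-polynomials}
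\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cP$ be a lattice polytope with $h^*$-polynomial $1+at^k+bt^\ell$, where $a,b\ge1$ and $1\le k<\ell$.
For $\ell=2k$ and $b\ge2$, we prove that Scott's inequality $a\le3b+3$ holds for every $k$, and we classify the equality cases for $k\ge2$.
This replaces Tsuchiya's bound $\vol(\cP)\le4k(b+1)$ by the optimal bound $4(b+1)$ and answers his question about a linear bound uniform in $k$.
For $k<\ell<2k$, we prove
\[
 \vol(\cP)\le\max\{4b+2,\,20\ell^2\}.
\]
The value $4b+2$ is attained for all such $k,\ell$ and all $b$, and the exponent of $\ell$ is best possible.
In the same range, we show that $\vol(\cP)\le\max\{4b+2,(b+1)\ell\}$ when $b\ge2$, and that $\vol(\cP)\le4b+2$ once $b$ exceeds a threshold depending only on $\ell/k$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$h^*$-polynomial} of a $d$-dimensional lattice polytope $\cP\subset\R^d$ is defined by
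\[
 h^*_{\cP}(t)=\sum_j h^*_jt^j=(1-t)^{d+1}\sum_{j\ge0}|j\cP\cap\Z^d|\,t^j .
\]
Its coefficients are nonnegative integers, and their sum is the normalized volume $\vol(\cP)$; see \cite[Chapter~3]{BR}.

By a theorem of Haase, Nill, and Payne \cite{HNP}, the degree and the leading coefficient of $h^*_{\cP}$ bound $\vol(\cP)$ in every dimension.
Much better estimates are known for trinomials $1+at^k+bt^\ell$ with $a,b\ge1$ and $1\le k<\ell$.
Tsuchiya \cite[Theorem~1.1]{Tsu} showed that $\vol(\cP)\le2b$ if $\ell>2k$, and that
\begin{equation}\label{eq:old}
 \vol(\cP)\le(2b+1)(k+\ell)\qquad\text{if }k<\ell\le2k.
\end{equation}
He left open the optimal bounds for $\ell<2k$, and for $\ell=2k$ with $k,b\ge2$ \cite[Remark~1.4]{Tsu}.
Our first theorem concerns the former range.

\begin{theorem}\label{thm:general}
Let $\cP$ be a lattice polytope with
\[
 h^*_{\cP}(t)=1+at^k+bt^\ell,\qquad a,b\ge1,\qquad k<\ell<2k,
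\]
and put $\theta=\ell/(\ell-k)$.
\begin{enumerate}
\item If $b=1$, then $\vol(\cP)\le9(\ell-k)$. If $b\ge2$, then
\[
 \vol(\cP)\le\max\{4b+2,\,(b+1)\ell\}.
\]
\item One has $\vol(\cP)\le\max\{4b+2,\,20\ell^2\}$.
\item If $b\ge14\,\theta^{7/2}$, then $\vol(\cP)\le4b+2$.
\end{enumerate}
\end{theorem}

Part (i) is always stronger than \eqref{eq:old}, by a factor of more than two when $b\ge2$.
Parts (ii) and (iii) show that for large $b$ the dependence on $k$ and $\ell$ disappears.
The volume $4b+2$ occurs for all $k,\ell,b$ in this range.
The other two bounds in (i) are attained by infinite families, and the exponent $2$ in (ii) cannot be lowered (Examples~\ref{ex:cyclic} and~\ref{ex:codes}).

We turn to $\ell=2k$.
For $k=1$ and $b\ge2$, one has $a\le3b+3$.
This is due to Scott \cite{Scott} for polygons and to Treutlein \cite{Tre} in every dimension.
For general $k$ and $b\ge2$, Higashitani, Nill, and Tsuchiya \cite{HNT} conjectured that $\vol(\cP)\le4k(b+1)$.
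Tsuchiya \cite[Theorem~1.2]{Tsu} proved this.
For $k,b\ge2$ he also obtained the bound $(8b^2)^b$, and he asked whether $\vol(\cP)\le c(b+1)$ for an absolute constant $c$ \cite[Question~4.6]{Tsu}.

His examples show that $c\ge4$ is necessary.
They come from a construction, recalled in Section~\ref{sec:group}, that turns a lattice triangle $T$ into a $(3k-1)$-dimensional lattice simplex $T^{(k)}$ with $h^*$-polynomial $h^*_T(t^k)$.
Put
\[
 T_m=\conv((0,0),(m,0),(0,2)),\qquad T_*=\conv((0,0),(4,0),(0,4)).
\]
We call a lattice simplex \emph{extremal} if it is unimodularly equivalent to a (possibly trivial) iterated lattice pyramid over $T_{2b+2}^{(k)}$ or $T_*^{(k)}$.
Its $h^*$-polynomial is then $1+(3b+3)t^k+bt^{2k}$, with $b=3$ in the second case.
Our second theorem answers the question with $c=4$.

\begin{theorem}\label{thm:critical}
Let $\cP$ be a lattice polytope with
\[
 h^*_{\cP}(t)=1+at^k+bt^{2k},\qquad a\ge1,\quad b\ge2,\quad k\ge1.
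\]
Then $a\le3b+3$, that is,
\[
 \vol(\cP)\le4(b+1).
\]
Equality is attained for every $k$ and $b$.
For $k\ge2$, it holds if and only if $\cP$ is an extremal simplex.
\end{theorem}

The hypothesis $b\ge2$ cannot be dropped, since for $b=1$ the volume is unbounded as $k$ varies \cite[Theorem~3.1]{HNT}.
Together with the bound for $\ell>2k$, the two theorems determine the maximal volume for every pair $k<\ell$ and all but finitely many $b$.

\begin{corollary}\label{cor:max}
Fix $1\le k<\ell$ and $b\ge2$.
The largest normalized volume of a lattice polytope whose $h^*$-polynomial has the form $1+at^k+bt^\ell$ with $a\ge1$ is
\[
 \begin{cases}
 2b&\text{if }\ell>2k,\\
 4b+4&\text{if }\ell=2k,\\
 4b+2&\text{if }\ell<2k\text{ and }b\ge\min\{5\ell^2,\,14\,\theta^{7/2}\}.
 \end{cases}
\]
\end{corollary}

\begin{remark}
For $\ell<2k$ and $b$ below this threshold, we do not determine the maximum in general.
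In that range two-weight codes give volumes larger than $4b+2$.
We also do not know the best constant in Theorem~\ref{thm:general}(ii) or the best exponent in (iii).
They lie in $[16/9,20]$ and $[3,7/2]$, respectively.
\end{remark}

We work with the finite abelian group of a lattice simplex and its interpretation as a code, as developed by Batyrev and Hofscheier \cite{BH}.
From \cite{Tsu} we take the sets $B$ and $X$ below, the use of coset sums, and the use of average heights.
The main new point is that $X$ is a union of cyclic subgroups with pairwise trivial intersections.
This yields Scott's inequality for every simplex whose group is not elementary abelian (Proposition~\ref{prop:structure}).
For elementary abelian groups, our computations are modelled on the power moment identities \cite{Pless}, the Krein conditions for strongly regular graphs, and Delsarte's divisibility argument for two-weight codes \cite{Del}.
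Theorem~\ref{thm:general}(iii) has a graph-theoretic analogue in the bound of Yang and Koolen \cite{YK} on the order of a regular graph with given second eigenvalue, which we do not use.

Section~\ref{sec:group} treats groups that are not elementary abelian.
Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}.
Section~\ref{sec:critical} contains the proof of Theorem~\ref{thm:critical}, the examples, and a question.

\section{Finite groups and minimal supports}\label{sec:group}

Let $\T=\R/\Z$, with representatives in $[0,1)$.
For an abelian group $A$, write $A[e]=\{z\in A:ez=0\}$.
A lattice simplex $\Delta\subset\R^d$ with vertices $v_0,\dots,v_d$ has the finite group
\[
 G=\Lambda_\Delta=\Bigl\{x\in[0,1)^{d+1}:\sum_i x_i(v_i,1)\in\Z^{d+1}\Bigr\}\subset\T^{d+1}.
\]
The \emph{height} of $x\in G$ is $\htop(x)=\sum_ix_i$.
We use the following facts from \cite[Theorem~2.3 and Propositions~2.5 and~2.6]{BH}.
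The coefficient $h^*_j$ counts the elements of height $j$, so $|G|=\vol(\Delta)$.
Every finite subgroup of $\T^{d+1}$ with integral heights arises from a simplex, which is unique up to unimodular equivalence.
Adding an identically zero coordinate corresponds to taking a lattice pyramid.
We delete all such coordinates and write $n$ for the number that remain.

For a lattice triangle $T$, the simplex $T^{(k)}$ is the one with group $\{(x,\dots,x):x\in\Lambda_T\}\subset\T^{3k}$; see \cite[Example~4.5]{Tsu}.
Up to the order of the coordinates,
\begin{equation}\label{eq:triangles}
 \Lambda_{T_m}=\bigl\langle(\tfrac1m,-\tfrac1m,0),(\tfrac12,0,\tfrac12)\bigr\rangle,
 \qquad
 \Lambda_{T_*}=\bigl\langle(\tfrac14,-\tfrac14,0),(\tfrac14,0,-\tfrac14)\bigr\rangle .
\end{equation}

In this section $h^*_\Delta$ need not be a trinomial. We assume only that
\[
 h^*_\Delta(t)=1+at^k+\sum_{j>k}h^*_jt^j,\qquad a\ge1,\qquad b:=\sum_{j>k}h^*_j\ge1 .
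\]
Let $\supp(x)=\{i:x_i\ne0\}$, and call $w(x)=|\supp(x)|$ the \emph{weight} of $x$. For $x\ne0$,
\[
 w(x)=\htop(x)+\htop(-x)\ge2k .
\]
Set
\[
 B=\{x\in G:\htop(x)>k\},\qquad X=\{0\}\cup\{x\in G:w(x)=2k\}.
\]
Then $|B|=b$ and $G\setminus X=B\cup(-B)$. Hence
\begin{equation}\label{eq:bX}
 2b\ge|G|-|X|,
\end{equation}
with equality if and only if $B\cap(-B)=\emptyset$.
For $x\in X\setminus\{0\}$, define the subgroup
\[
 K_x=\{z\in G:\supp(z)\subseteq\supp(x)\}.
\]

\begin{lemma}\label{lem:K}
The group $K_x$ is cyclic and contained in $X$, and each coordinate in $\supp(x)$ is injective on it.
Any two of these groups are equal or intersect trivially.
\end{lemma}

\begin{proof}
A nonzero $z\in K_x$ has weight at least $2k$, so $\supp(z)=\supp(x)$.
Thus $z\in X$ and $K_z=K_x$.
Moreover, each coordinate in $\supp(x)$ embeds $K_x$ in $\T$, so $K_x$ is cyclic.
\end{proof}

\begin{lemma}\label{lem:coset}
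Let $K$ be one of the groups $K_x$, and let $C\ne K$ be a coset of order $e$ in $G/K$.
Every element of $C\cap X$ has order $e$.
If $|C\cap X|\ge2$, then $e$ divides $|K|$, the set $C\cap X$ lies in a coset of $K[e]$, and $|C\cap X|\le p$ for every prime $p$ dividing $e$.
\end{lemma}

\begin{proof}
If $u\in C\cap X$, then $K_u\cap K=0$, so $u$ has order $e$.
Let $u'$ be another element of $C\cap X$.
Since $0\ne u-u'\in K$, the groups $K_u$ and $K_{u'}$ are distinct.
Hence $ju=ju'$ holds if and only if $ju=ju'=0$.
It follows that $u-u'$ has order exactly $e$, so it generates $K[e]$.
The elements of $C\cap X$ therefore lie in one coset of $K[e]$ and are pairwise incongruent modulo its subgroup of index $p$.
\end{proof}

\begin{proposition}\label{prop:structure}
Suppose that $G$ is not of the form $(\Z/p\Z)^r$ with $p$ prime.
Then $\vol(\Delta)\le4b+2$, unless $\Delta$ is extremal.
\end{proposition}

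\begin{proof}
Assume $|G|>4b+2$. By \eqref{eq:bX}, we have $|X|>|G|/2+1$.

Suppose that all nonzero elements of $X$ have prime order.
If $G$ is a $p$-group, then $X$ lies in the proper subgroup $G[p]$, so $|X|\le|G|/2$.
Otherwise $G=G_1\oplus G_2$ with nontrivial summands of coprime orders, and $X\subseteq G_1\cup G_2$.
Then $|X|\le|G_1|+|G_2|-1\le|G|/2+1$.
Both are impossible.

Hence some $K=K_x$ has composite order $m$.
Put $S=\supp(x)$ and $q=[G:K]$. Since $X\ne G$, we have $q\ge2$.
Let $p$ be the largest prime dividing both $m$ and $q$, or let $p=1$ if there is none. Then $m\ge2p$.
By Lemma~\ref{lem:coset}, each coset other than $K$ contains at most $p$ elements of $X$. Therefore
\begin{equation}\label{eq:excess}
 1<|X|-\frac{|G|}2\le p-(q-2)\Bigl(\frac m2-p\Bigr).
\end{equation}
In particular, $p\ge2$.

\smallskip
\noindent\emph{The case $p\ge3$.}
We first show that every coset other than $K$ has order $p$ and contains exactly $p$ elements of $X$, and that $m=2p$ or $(m,q)=(9,3)$.

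If $m\ge3p$, then \eqref{eq:excess} and $q\ge p$ give $1<p-p(p-2)/2$, so $p=3$.
Now \eqref{eq:excess} forces $(m,q)=(9,3)$ and $|X|=15$, as claimed.

Let $m=2p$.
By Lemma~\ref{lem:coset}, a nonzero coset of order different from $p$ contains at most two elements of $X$.
If there is such a coset, then $(G/K)[p]$ is a nontrivial proper subgroup, so there are at least $p$ of them.
This would give $|X|-|G|/2\le p-p(p-2)\le0$.
Thus $G/K$ has exponent $p$.
Consequently $q$ is a power of $p$, and $X\setminus K$ is a disjoint union of sets $\langle u\rangle\setminus\{0\}$ of size $p-1$.
The nonnegative integer
\[
 (q-1)p-|X\setminus K|=p-\bigl(|X|-|G|/2\bigr)
\]
is therefore divisible by $p-1$ and smaller than $p-1$. So it vanishes, which proves the claim.

Put $A=K[p]$ and fix a coset $C\ne K$.
Then $C\cap X=u+A$ for an element $u$ of order $p$.
All elements of $C$ agree outside $S$; let $\nu$ be the number of their nonzero coordinates there.
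Each coordinate in $S$ runs through $\T[p]$ on $u+A$.
Summing the weights over $u+A$ gives $2kp=2k(p-1)+p\nu$, so $\nu=2k/p$.
Hence every element of $C$ has weight at most $2k+2k/p$, and so has height at most $k+2k/p$.

Let $y\in K\setminus A$. Apply the identity
\[
 \sum_{j=0}^{p-1}\{\xi+j/p\}=\{p\xi\}+\frac{p-1}2
\]
for fractional parts to each coordinate in $S$. We obtain
\[
 \sum_{z\in A}\htop(u+y+z)-\sum_{z\in A}\htop(u+z)=\htop(py)=k .
\]
Thus the $p$ numbers $\htop(u+y+z)-k$ have sum $k$, and each is at most $2k/p$.
As $p$ is odd, at least $(p+1)/2$ of them are positive.
Summing over all cosets of $A$ outside $X$ gives
\[
 b\ge\frac{p+1}2\,(q-1)\Bigl(\frac mp-1\Bigr).
\]
For $(m,q)=(9,3)$ this says $b\ge8$, whereas $|G|=27$.
For $m=2p$ it gives $4b+2\ge2pq+2(q-p)\ge|G|$.
Both contradict our assumption.

\smallskip
\noindent\emph{The case $p=2$.}
Since $|G|$ is even, \eqref{eq:excess} shows that $|X|=|G|/2+2$, that every coset other than $K$ contains exactly two elements of $X$, and that $q=2$ or $m=4$.
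By \eqref{eq:bX} and $|G|>4b+2$, we get $|G|=4b+4$ and $B\cap(-B)=\emptyset$.

Let $z$ be the involution of $K$, and let $C$ be a coset of order two.
Its two elements in $X$ are involutions $u$ and $u+z$, and these are the only involutions in $C$.
They agree outside $S$, and at each coordinate in $S$ exactly one of them is nonzero.
Both have weight $2k$.
So $u$ has $k$ nonzero coordinates outside $S$, and $S_1=S\cap\supp(u)$ has $k$ elements.

Take $y\in K$ with $2y\ne0$.
Then $y_i\notin\{0,1/2\}$ for $i\in S$, so $w(u+y)=3k$.
One of $\pm(u+y)$ lies outside $B$, and hence $\htop(u+y)\in\{k,2k\}$.
On the other hand,
\[
 \htop(u+y)=\frac{3k}2+\frac12\bigl|\{i\in S_1:y_i<\tfrac12\}\bigr|-\frac12\bigl|\{i\in S_1:y_i>\tfrac12\}\bigr| .
\]
Therefore all $y_i$ with $i\in S_1$ lie on the same side of $1/2$.

Now choose the generator $y$ of $K$ that equals $1/m$ at one fixed coordinate in $S_1$.
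Applying the last assertion to $jy$ gives $\{jy_i\}<1/2$ for all $i\in S_1$ and $1\le j<m/2$.
By induction on $j$, we have $jy_i<1/2$ as real numbers.
Taking $j=m/2-1$ gives $y_i<2/m$, so $y_i=1/m$ on $S_1$.
Since $\htop(y)=k$, it follows that $y_i=(m-1)/m$ on $S\setminus S_1$.

In particular, the partition of $S$ into $S_1$ and $S\setminus S_1$ depends only on $K$.
The support of every involution outside $K$ meets $S$ in one of these two parts.
This cannot hold simultaneously for two involutions in distinct nonzero cosets and for their sum.
Hence $G/K$ has exactly one involution.

If $q=2$, then $G=\langle y,u\rangle$ and $m=2b+2$.
By \eqref{eq:triangles}, $G$ is the group of $T_{2b+2}^{(k)}$.
If $q>2$, then $m=4$, and Lemma~\ref{lem:coset} shows that $G/K$ has exponent dividing $4$.
So $G/K$ is cyclic of order $4$.
Choose $v\in X$ in a generating coset. Then $K_v=\langle v\rangle$ and $G=K\oplus K_v$, and we may take $u=2v$.
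Apply the preceding argument to $K_v$ and the involution $z$.
Up to sign, $v$ equals $1/4$ on $S_1$ and $3/4$ on $\supp(u)\setminus S$.
Thus $G$ is the group of $T_*^{(k)}$.
\end{proof}

\section{The range \texorpdfstring{$k<\ell<2k$}{k<l<2k}}\label{sec:general}

Let $\cP$ be as in Theorem~\ref{thm:general}. Then $k\ge2$, so $h^*_1=0$.
Since $h^*_1=|\cP\cap\Z^d|-d-1$, the polytope $\cP$ is a simplex, and it is not extremal.
By Proposition~\ref{prop:structure}, we may assume that
\[
 G\cong\F_p^r,\qquad N=|G|=p^r .
\]
If $r=1$, then $X=\{0\}$ and $N\le2b+1$, so we also assume $r\ge2$. Put
\[
 \delta=\ell-k,\qquad \kappa=k/\delta=\theta-1>1 .
\]

Write $\E$ for the average over $G$.
Each of the $n$ coordinates is a nonzero linear functional with values in $\T[p]\cong\F_p$, and coordinates with different kernels are independent as random variables.
Computing the average height in two ways gives
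\begin{equation}\label{eq:mean}
 \E[\htop]=\frac{n(p-1)}{2p}=k+\frac{\delta b-k}{N}.
\end{equation}
In particular, $\delta b-k$ is divisible by $N/p$ if $p$ is odd, and by $N/4$ if $p=2$.

For a hyperplane $H\subset G$, let $c_H$ be the number of coordinates with kernel $H$, let $\htop_H$ be their sum, and put $b_H=|B\cap H|$.
Let $C\ne H$ be a coset of $H$.
The function $\htop_H$ is constant on $C$ and zero on $H$.
Any coordinate with another kernel has the same sum over $C$ as over $H$. Hence
\begin{equation}\label{eq:coset}
 \frac Np\htop_H(C)=k+\delta\bigl(|B\cap C|-b_H\bigr).
\end{equation}
Summing over the $p-1$ cosets $C\ne H$, we obtain
\begin{equation}\label{eq:cH}
 \frac{N(p-1)}{2p}\,c_H=(p-1)k+\delta(b-pb_H).
\end{equation}

Define
\[
 g(x)=\frac{w(x)-2k}{\delta},\qquad \sigma(x)=\frac{\htop(x)-\htop(-x)}{\delta}.
\]
Then $g(0)=-2\kappa$, and $g(x)=1_B(x)+1_B(-x)\in\{0,1,2\}$ for $x\ne0$.
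Since $g$ is constant on the nonzero elements of each line, $p-1$ divides $2b$ and $2b_H$.
The function $\sigma^2$ is the indicator function of $\{g=1\}$.

Let $\sigma_H(x)=(\htop_H(x)-\htop_H(-x))/\delta$.
Then $\sigma=\sum_H\sigma_H$ is an orthogonal decomposition.
The identity $\sum_{j=1}^{p-1}(2j/p-1)^2=(p-1)(p-2)/(3p)$ and the triangle inequality give
\begin{equation}\label{eq:sigma}
 \E[\sigma_H^2]\le\frac{(p-1)(p-2)}3\Bigl(\frac{c_H}{p\delta}\Bigr)^2,
\end{equation}
with equality if $c_H\le1$.

\begin{proposition}\label{prop:uniform}
If $b=1$, then $N\le9\delta$. If $b\ge2$, then $N\le(b+1)\ell$.
\end{proposition}

\begin{proof}
\emph{The case $p=2$.}
Here \eqref{eq:cH} reads $Nc_H/4=k+\delta(b-2b_H)$.
Suppose $b\le2$. We may assume $r\ge3$, so there are hyperplanes with $b_H=b$ and with $b_H=b-1$.
Hence $k\ge\delta b$, and $N/4$ divides $2\delta$.
Thus $N\le8\delta$, which is less than $3\ell$ when $b=2$.

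Let $b\ge3$. If all $c_H$ are positive, then $N-1\le n<4\ell$ by \eqref{eq:mean}, so $N\le4\ell\le(b+1)\ell$.
Otherwise $\kappa=2b_H-b$ for some $H$.
So $\kappa$ is an integer with $2\le\kappa\le b$ and $\kappa\equiv b\pmod2$.
By \eqref{eq:mean}, we have $n\ge4k$, and therefore
\[
 \frac k4\le\sum_H\frac{c_H^2}{16}=\operatorname{Var}(\htop)\le\E[(\htop-k)^2]=\frac{k^2+\delta^2b}N .
\]
Thus $N\le4\delta(\kappa+b/\kappa)$.
If $\kappa\ge3$, this suffices, because $4\delta\le\ell$ and $\kappa+b/\kappa\le b+1$.
If $\kappa=2$ and $b\ge6$, it gives $N\le(2b+8)\delta\le3(b+1)\delta=(b+1)\ell$.
Finally, if $(\kappa,b)=(2,4)$, then $N/4$ divides $\delta b-k=2\delta$, so $N\le8\delta$.

\smallskip
\noindent\emph{The case $p$ odd and $2b=p-1$.}
Then $B$ lies in a line. Choose $H$ not containing this line.
By \eqref{eq:coset}, the numbers $(N/p)\htop_H(C)$ with $C\ne H$ take exactly the two values $k$ and $\ell$.
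If $p=3$, then $b=1$, and $3\htop_H(C)\in\Z$ shows that $N/9$ divides $\delta$.

Let $p\ge5$. Modulo $p$, the integer $p\htop_H(C)$ is a linear function on $G/H$.
It takes at most two values on the $p-1\ge4$ nonzero cosets, so it is zero.
Hence $N/p$ divides both $k$ and $\ell$, and $N\le p\delta<p\ell/2<(b+1)\ell$.

\smallskip
\noindent\emph{The case $p$ odd and $b\ge p-1$.}
If some $c_H\ge2$, then \eqref{eq:cH} gives
\[
 N\le pk+\frac{p\delta b}{p-1}=(b+1)\ell-(b+1-p)\Bigl(k-\frac{\delta}{p-1}\Bigr)\le(b+1)\ell .
\]
Suppose instead that all $c_H\le1$. Choose $H$ with $c_H=1$, and let $C_j$ be the coset on which $\htop_H=j/p$.
Comparing \eqref{eq:coset} for $C_1$ and $C_2$ gives
\[
 \kappa=b_H+|B\cap C_2|-2|B\cap C_1| .
\]
So $\kappa$ is an integer with $2\le\kappa\le b$, and $n(p-1)/p\ge2k$ by \eqref{eq:mean}.
Equality holds in \eqref{eq:sigma} for all hyperplanes. Hence
\[
 \frac{2b}N\ge\E[\sigma^2]=\frac{n(p-1)(p-2)}{3p^2\delta^2}\ge\frac{2k(p-2)}{3p\delta^2},
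 \qquad\text{that is,}\qquad
 N\le\frac{3p}{p-2}\cdot\frac{\delta b}{\kappa}.
\]
The last quantity is at most $\delta b(\kappa+1)=b\ell$ unless $(p,\kappa)=(3,2)$.
In that case it equals $3\ell$ if $b=2$.
If $b>2$, then $N/3$ divides $\delta b-k=\delta(b-2)$, so $N<3\delta b=b\ell$.
\end{proof}

For the rest of this section, assume $N>4b+2$. Put
\[
 \lambda=2\kappa,\qquad \mu=\E[g]=\frac{2b-\lambda}N<\frac12,\qquad D=\mu-g,
\]
and
\[
 M=D(0)=\lambda+\mu,\qquad M_2=\E[D^2],\qquad M_3=\E[D^3].
\]
Let $\rho_j$ be the proportion of elements of $G$ with $g=j$. Then $\rho_1+2\rho_2=2b/N<1/2$.
Since $w=\sum_Hc_H(1-1_H)$, the expansion of $D$ in the characters of $G$ is
\[
 D=\sum_{\chi\ne1}\gamma_\chi\,\chi,\qquad \gamma_\chi=\frac{c_{\ker\chi}}{p\delta}\ge0 .
\]
In particular, $M=\sum_\chi\gamma_\chi>0$ and $M_2=\sum_\chi\gamma_\chi^2$.

\begin{lemma}\label{lem:moments}
One has $M_2\ge\mu(1-\mu)$. Moreover,
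\begin{align}
 \frac{\lambda(\lambda+1)M}{N}&=M_3+(1-2\mu)M_2+(4-2\mu)\rho_2,\label{eq:third}\\
 M_3&\ge(p-2)M_2^2/M,\label{eq:diagonal}\\
 (p-2)M_3&\ge3(1-\mu)\rho_1.\label{eq:mixed}
\end{align}
\end{lemma}

\begin{proof}
The first inequality follows from $g^2\ge g$.
For \eqref{eq:third}, we compute $\E[g(g-1)D]$ in two ways.
The function $g(g-1)$ vanishes except at the origin and on $\{g=2\}$, so this average is $\lambda(\lambda+1)M/N+2(\mu-2)\rho_2$.
Since $g(g-1)=D^2+(1-2\mu)D+\mu(\mu-1)$ and $\E[D]=0$, it also equals $M_3+(1-2\mu)M_2$.

Next,
\[
 M_3=\sum_{\chi_1\chi_2\chi_3=1}\gamma_{\chi_1}\gamma_{\chi_2}\gamma_{\chi_3}.
\]
Keep only the triples $(\chi,\chi^j,\chi^{-1-j})$ with $1\le j\le p-2$.
This gives $M_3\ge(p-2)\sum_\chi\gamma_\chi^3$, and the Cauchy--Schwarz inequality yields \eqref{eq:diagonal}.

Finally, write $\sigma=\sum_{\chi\ne1}s_\chi\chi$. By \eqref{eq:sigma} and Parseval's identity,
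\[
 \frac1{p-1}\sum_{j=1}^{p-1}|s_{\chi^j}|^2\le\frac{p-2}3\,\gamma_\chi^2 .
\]
In the sum $\E[\sigma^2D]=\sum_{\chi_1\chi_2\chi_3=1}s_{\chi_1}s_{\chi_2}\gamma_{\chi_3}$, replace each $\chi_i$ by $\chi_i^j$ and average over $1\le j\le p-1$.
Since $\gamma_{\chi^j}=\gamma_\chi$, the Cauchy--Schwarz inequality in $j$ gives $|\E[\sigma^2D]|\le(p-2)M_3/3$.
As $\E[\sigma^2D]=-(1-\mu)\rho_1$, this proves \eqref{eq:mixed}.
\end{proof}

\begin{proposition}\label{prop:square}
If $N>4b+2$, then $N\le20\ell^2$.
\end{proposition}

\begin{proof}
Assume $N>20\ell^2$. Since $\lambda+2=2\ell/\delta$, we have
\begin{equation}\label{eq:small}
 \frac{(\lambda+2)^2}{N}<\frac1{5\delta^2}.
\end{equation}

\noindent\emph{A divisibility condition.}
The function $(\htop-k)(\htop-\ell)$ vanishes away from the origin, so
\[
 \E[(\htop-k)(\htop-\ell)]=k\ell/N .
\]
The left-hand side is an integer combination of $1$, the numbers $\E[x_i]=(p-1)/(2p)$, and the numbers $\E[x_ix_{i'}]$.
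If the two coordinates have different kernels, then $\E[x_ix_{i'}]=(p-1)^2/(4p^2)$.
If they have the same kernel, then $p^3\E[x_ix_{i'}]$ is an integer congruent modulo $p$ to a multiple of $\sum_{j=1}^{p-1}j^2$.
This sum is divisible by $p$ when $p\ge5$.
Consequently, $N$ divides $16k\ell$ if $p=2$, divides $27k\ell$ if $p=3$, and divides $p^2k\ell$ if $p\ge5$.

Let $s\le s+j$ be the $p$-adic valuations of $k$ and $\ell$, in some order.
Then $p^s\le\delta<\ell/2$ and $p^{s+j}\le\ell$.
If $p\le3$, we get $N\le27p^{2s+j}<14\ell^2$, a contradiction.
Thus $p\ge5$, and
\[
 N\le p^{2+2s+j}\le p^{2-j}\ell^2 .
\]
Hence $j\le1$. If $j=1$, then $p>20$. If $j=0$, then $N\le p^2\delta^2<p^2\ell^2/4$, so $p^2>80$.
In either case,
\begin{equation}\label{eq:p-large}
 p\ge11,\qquad N\le p^3\delta^2 .
\end{equation}

\noindent\emph{The case $p\mid\delta$.}
Put $\gamma=M_2/M$. Every nonzero $\gamma_\chi$ is at least $1/(p\delta)$, so $\gamma\ge1/(p\delta)\ge1/\delta^2$.
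By \eqref{eq:third}, \eqref{eq:diagonal}, and \eqref{eq:small},
\begin{equation}\label{eq:gamma}
 (p-2)\gamma^2+(1-2\mu)\gamma<\frac1{5\delta^2}.
\end{equation}
It follows that $\mu>2/5$, so $M_2\ge\mu(1-\mu)>6/25$.
Also $M^2<(\lambda+2)^2<p^3/5$ by \eqref{eq:small} and \eqref{eq:p-large}. Therefore
\[
 (p-2)\gamma^2>\frac{36(p-2)}{125p}\cdot\frac1{p^2}>\frac1{5p^2}\ge\frac1{5\delta^2},
\]
contrary to \eqref{eq:gamma}.

\smallskip
\noindent\emph{The case $p\nmid\delta$.}
If all $c_H$ are positive, then $N-1\le n(p-1)<2p\ell$ by \eqref{eq:mean}.
Together with $p^2\le N$, this gives $N\le4\ell^2$.
So $c_{H_0}=0$ for some $H_0$, and \eqref{eq:cH} yields
\[
 \frac Np\,c_H=p\delta\cdot\frac{2b_{H_0}-2b_H}{p-1}.
\]
The last fraction is an integer, so $\delta$ divides every $c_H$.
Every nonzero $\gamma_\chi$ is therefore at least $1/p$, and $M_2\ge M/p$.

Let $\eta=\max g\in\{1,2\}$.
An element with $g=\eta$ has weight $\delta(\lambda+\eta)$, which is at most $n=p\delta M/(p-1)$.
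Hence $\eta-\mu=\lambda+\eta-M\le M/(p-1)$, and so
\[
 M_2\ge(1-1/p)(\eta-\mu).
\]
On the other hand, $g(g-\eta)\le0$ away from the origin, so
\[
 M_2\le\mu(\eta-\mu)+\lambda(\lambda+\eta)/N .
\]
Combining these inequalities with \eqref{eq:small} and $p\ge11$, we reach the contradiction
\[
 \frac15>\frac{\lambda(\lambda+\eta)}N\ge(\eta-\mu)\Bigl(1-\frac1p-\mu\Bigr)>\frac12\cdot\frac9{22}>\frac15 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ratio}
If $N>4b+2$, then $b<14\,\theta^{7/2}$.
\end{proposition}

\begin{proof}
We may assume $b>\kappa$. Then $0<\mu<1/2$ and $M_2\ge\mu/2$.
Put $\varepsilon=\sqrt{3/(4M)}$, which is less than $1$.
Multiplying \eqref{eq:diagonal} and \eqref{eq:mixed} gives
\[
 M_3\ge\varepsilon M_2\sqrt{4(1-\mu)\rho_1}\ge\varepsilon\mu\rho_1,
\]
where we used $4(1-\mu)\ge2\ge4\rho_1$.
This also holds for $p=2$, since then $\rho_1=0$ and $M_3\ge0$.
By \eqref{eq:third} and $\rho_1+2\rho_2\ge\mu$,
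\[
 \frac{\lambda(\lambda+1)M}N
 \ge\varepsilon\mu\rho_1+\frac{\mu(1-2\mu)}2+3\rho_2
 \ge\frac{\varepsilon\mu}2\bigl(2\rho_1+1-2\mu+4\rho_2\bigr)\ge\frac{\varepsilon\mu}2 .
\]
Since $N\mu=2b-\lambda$ and $M<\lambda+1<2\theta$, we conclude that
\[
 2b\le\lambda+\frac4{\sqrt3}\,\lambda(\lambda+1)M^{3/2}<\frac4{\sqrt3}(\lambda+1)^{7/2}<28\,\theta^{7/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
All assertions hold when $\vol(\cP)\le4b+2$.
Otherwise $G\cong\F_p^r$ with $r\ge2$, and the three parts follow from Propositions~\ref{prop:uniform}, \ref{prop:square}, and~\ref{prop:ratio}.
\end{proof}

\section{The case \texorpdfstring{$\ell=2k$}{l=2k}}\label{sec:critical}

It remains to treat elementary abelian groups when $\ell=2k$.

\begin{proposition}\label{prop:critical}
Let $\Delta$ be a lattice simplex with $h^*_\Delta(t)=1+at^k+bt^{2k}$ and $b\ge2$.
If $G\cong\F_p^r$, then $|G|\le4b+1$.
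\end{proposition}

\begin{proof}
Put $N=|G|$. Formula \eqref{eq:mean} holds also for $\ell=2k$, and becomes
\begin{equation}\label{eq:mean-critical}
 \frac{b-1}N=\frac{n(p-1)}{2pk}-1 .
\end{equation}
Thus $N\le4(b-1)$ whenever
\begin{equation}\label{eq:target}
 n\ge\frac{5p}{2(p-1)}\,k .
\end{equation}
Fix distinct elements $y,y'\in B$. Each has weight $3k$ or $4k$.
In particular $n\ge3k$, which gives \eqref{eq:target} for $p\ge7$.

If $p=2$, then $w(y)=w(y')=4k$. So
\[
 n\ge|\supp(y)\cup\supp(y')|=\tfrac12\bigl(w(y)+w(y')+w(y+y')\bigr)\ge5k,
\]
which is \eqref{eq:target}.

For $p=3$, it suffices to show $n\ge4k$, so we may assume $w(y)=w(y')=3k$.
Both elements have height $2k$, so all their nonzero coordinates equal $2/3$.
Hence $\supp(y-y')$ is the symmetric difference of their supports.
It has at least $2k$ elements, and therefore $n\ge4k$.

Let $p=5$, and suppose that \eqref{eq:target} fails.
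Then $3k\le n<25k/8$, and all nonzero weights are $2k$ or $3k$.
For a two-dimensional subspace $U$, let $n_U$ be the number of coordinates that do not vanish identically on $U$.
Each of them vanishes on exactly one of the six lines of $U$.
So $5n_U$ is the sum of the weights of these lines, which is a multiple of $k$.
If $y\in U$, then $15k\le5n_U<16k$, and hence $n_U=3k$.
It follows that every support is contained in $\supp(y)$.
Thus $n=3k$, and \eqref{eq:mean-critical} gives $N=5(b-1)$.

If $r\le2$, then $(N,b)$ is $(5,2)$ or $(25,6)$, and the assertion holds.
Suppose $r\ge3$, and choose a three-dimensional subspace $V$ containing $y$.
No coordinate vanishes identically on $V$.
Let $U\subset V$ be the kernel in $V$ of any coordinate.
The nonzero elements of $U$ have weight less than $3k$, hence weight $2k$, so $n_U=12k/5$.
Exactly $3k/5$ coordinates therefore have kernel $U$ in $V$.
Since this holds for each such $U$, the number of zero coordinates of any element of $V$ is an integer multiple of $3k/5$.
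But a nonzero element of $U$ has exactly $k$ zero coordinates, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
For $k=1$, the inequality is Treutlein's theorem \cite[Theorem~2]{Tre}: if $h^*_{\cP}(t)=1+at+bt^2$ with $b\ge1$, then $a\le3b+3$ or $(a,b)=(7,1)$.
For $k\ge2$, the polytope $\cP$ is a simplex.
Propositions~\ref{prop:structure} and~\ref{prop:critical} show that $\vol(\cP)\le4b+2$ unless $\cP$ is extremal.
Extremal simplices have volume $4b+4$ and exist for all $k$ and $b$.
\end{proof}

The following examples show the sharpness claimed in the introduction.
Together with the two theorems and \cite[Theorem~1.1(i)]{Tsu}, the first one proves Corollary~\ref{cor:max}.

\begin{example}\label{ex:cyclic}
Let $k<\ell<2k$ and $b\ge1$, and put $m=4b+2$.
The triangle $T_{2b+1}$ has $b$ interior lattice points, and its group is cyclic of order $m$. Let $z$ be a generator.
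Concatenate $\ell-k$ copies of $z$ and $2k-\ell$ copies of $(1/m,-1/m)$.
A nonzero multiple of the resulting vector has height $k$ or $\ell$, according as the corresponding multiple of $z$ has height $1$ or $2$.
We obtain a simplex of volume $4b+2$ with $h^*$-polynomial
\[
 1+(3b+1)t^k+bt^\ell .
\]
For $\ell>2k$ and $b\ge2$, concatenate instead $k$ copies of $(\frac1{2b},-\frac1{2b})$ and $2(\ell-k)$ entries $\frac12$.
The cyclic group so generated gives $1+(b-1)t^k+bt^\ell$, of volume $2b$.
\end{example}

\begin{example}\label{ex:codes}
Let $p$ be an odd prime, and let $\mathcal H$ be a set of hyperplanes of $\F_p^r$ with trivial intersection, where $r\ge2$.
For each member choose a functional $f$ with that kernel, and use $f/p$ and $-f/p$ as coordinates.
The height of $x$ is then the number of members of $\mathcal H$ that do not contain $x$, and the volume is $p^r$.
The first three choices below are classical two-weight codes; see \cite{CK}.
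\begin{enumerate}
\item Let $\mathcal H$ consist of the hyperplanes not containing a fixed line. Then
\[
 (k,\ell,b)=\bigl((p-1)p^{r-2},\,p^{r-1},\,p-1\bigr),
\]
and the volume is $(b+1)\ell$.
\item Let $r=2$ and $p\ge5$, and let $\mathcal H$ consist of all but $j=\lfloor p/4\rfloor$ lines. Then
\[
 (k,\ell,b)=\bigl(p-j,\,p+1-j,\,j(p-1)\bigr).
\]
The volume $p^2$ exceeds $4b+2$.
As $p\to\infty$, it is asymptotic to $\frac{16}9\ell^2$, and $b$ is asymptotic to $\frac49\ell^2$.
\item Let $r=4$, and let $\mathcal H$ be dual to an elliptic quadric in projective $3$-space over $\F_p$.
This quadric has $p^2+1$ points.
It meets $p^2+1$ planes in one point and all other planes in $p+1$ points. Hence
\[
 (k,\ell,b)=\bigl(p^2-p,\,p^2,\,(p^2+1)(p-1)\bigr).
\]
Here $\theta=p$, the coefficient $b$ is asymptotic to $\theta^3$, and the volume $p^4$ exceeds $\theta b$.
\item Let $p=3$, let $\mathcal H$ consist of all hyperplanes, and fix $y\ne0$.
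Add one further coordinate $f/3$ for each functional with $f(y)=1$, as in the ternary family of \cite[Theorem~3.1(c)]{HNT}.
Then $(k,\ell,b)=(4\cdot3^{r-2},\,5\cdot3^{r-2},\,1)$, and the volume is $9(\ell-k)$.
\end{enumerate}
\end{example}

Example~\ref{ex:codes}(ii) shows that the threshold $5\ell^2$ in Corollary~\ref{cor:max} is optimal up to a constant factor.
For the threshold depending only on $\ell/k$, a gap remains between Example~\ref{ex:codes}(iii) and Theorem~\ref{thm:general}(iii).

\begin{question}
Can the hypothesis in Theorem~\ref{thm:general}(iii) be weakened to $b\ge c\,\theta^3$ for an absolute constant $c$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BH}
V.~Batyrev and J.~Hofscheier,
\emph{Lattice polytopes, finite abelian subgroups in $\mathrm{SL}(n,\mathbb C)$ and coding theory},
arXiv:1309.5312.

\bibitem{BR}
M.~Beck and S.~Robins,
\emph{Computing the continuous discretely}, 2nd ed., Springer, New York, 2015.

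\bibitem{CK}
R.~Calderbank and W.~M. Kantor,
\emph{The geometry of two-weight codes},
Bull. London Math. Soc. \textbf{18} (1986), 97--122.

\bibitem{Del}
P.~Delsarte,
\emph{Weights of linear codes and strongly regular normed spaces},
Discrete Math. \textbf{3} (1972), 47--64.

\bibitem{HNP}
C.~Haase, B.~Nill, and S.~Payne,
\emph{Cayley decompositions of lattice polytopes and upper bounds for $h^*$-polynomials},
J. Reine Angew. Math. \textbf{637} (2009), 207--216.

\bibitem{HNT}
A.~Higashitani, B.~Nill, and A.~Tsuchiya,
\emph{Gorenstein polytopes with trinomial $h^*$-polynomials},
arXiv:1503.05685.

\bibitem{Pless}
V.~Pless,
\emph{Power moment identities on weight distributions in error correcting codes},
Information and Control \textbf{6} (1963), 147--152.

\bibitem{Scott}
P.~R. Scott,
\emph{On convex lattice polygons},
Bull. Austral. Math. Soc. \textbf{15} (1976), 395--399.

\bibitem{Tre}
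J.~Treutlein,
\emph{Lattice polytopes of degree $2$},
J. Combin. Theory Ser. A \textbf{117} (2010), 354--360.

\bibitem{Tsu}
A.~Tsuchiya,
\emph{Scott-type inequalities for trinomial $h^*$-polynomials},
arXiv:2610.35287.

\bibitem{YK}
J.~Y. Yang and J.~H. Koolen,
\emph{On the order of regular graphs with fixed second largest eigenvalue},
arXiv:1809.01888.

\end{thebibliography}

\end{document}
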